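\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\newtheorem*{theoremC}{Theorem 3}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Ramanujan congruences and tame ramification]{Ramanujan Congruences, Jacobi Forms, and Tame Ramification}
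\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known Ramanujan congruences shared by all companion series of Andrews' colored Frobenius partitions are congruences for weak Jacobi forms. We determine where such congruences come from. In a range of nonpositive weights, a weak Jacobi form of index less than $\ell/2$ and any level prime to $\ell$, vanishing at $q=0$ at every cusp, has a Ramanujan congruence modulo $\ell$ exactly when its development coefficients consist of non-ordinary forms and companion forms, matched by an explicit involution. In level one and for regular $\ell\geq7$, congruences therefore exist in weight $0$ or $-1$ if and only if there is an odd irreducible two-dimensional mod $\ell$ Galois representation ramified only at $\ell$, and tamely there. We place congruences of Ramanujan, Andrews, and Jiang--Rolen--Woodbury in families with unbounded prime modulus, and we prove Chen's conjectured congruences modulo $5$ and $13$ for generalized Frobenius partitions.
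\end{abstract}

\maketitle

\section*{Introduction}

Ramanujan found that the partition function satisfies
\[ p(5n+4)\equiv0 \pmod 5,\quad p(7n+5)\equiv0\pmod 7,\quad p(11n+6)\equiv 0\pmod{11}. \]
By work of Kiming and Olsson \cite{KO} and of Ahlgren and Boylan \cite{AB}, there are no other congruences of this shape. Andrews \cite{An} introduced the $k$-colored Frobenius partitions, counted by $c\phi_k(n)$, and proved that $c\phi_2(5n+3)\equiv0\pmod 5$. Jiang, Rolen, and Woodbury \cite{JRW} then showed that $c\phi_k$ belongs to a family of counting functions $c\psi_{k,a}$ which make up the coefficients of a single Jacobi form, a power of the Jacobi theta function divided by a power of $\eta$. They raised the question of which simple congruences these functions satisfy, and they conjectured two modulo $7$.

In this paper we study that question for Jacobi forms in general. The answer is that Ramanujan congruences modulo $\ell$ are governed by the cusp forms of integral weight whose Galois representations are tamely ramified at $\ell$. Every congruence is built from such forms, apart from an unconstrained part in low weight, and conversely such forms give rise to congruences.

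Fix a prime $\ell\geq5$ and positive integers $k$ and $N$ prime to $\ell$. Put $q:=e^{2\pi i\tau}$ and $\zeta:=e^{2\pi iz}$. We write $J_{w,k}(N)$ for the set of weak Jacobi forms
\[ \varphi(z;\tau)=\sum_{n>0}\sum_{r}c(n,r)q^n\zeta^r \]
of integral weight $w\leq0$, index $k/2$, and level $N$ which have $\ell$-integral coefficients and vanish at $q=0$ at every cusp (see Section~\ref{sec:background}). We say that $\varphi$ has a \emph{Ramanujan congruence modulo $\ell$} if
\[ c(n,r)\equiv0\pmod\ell\qquad\text{whenever}\qquad 2kn-r^2\equiv0\pmod\ell. \]
Set $\Theta:=2k\,q\frac{d}{dq}$ and $(x)_\mu:=x(x+1)\cdots(x+\mu-1)$. The \emph{development coefficients} of $\varphi$ are the cusp forms $\xi_j$ of weight $j$ determined by
\begin{equation}\label{eq:dev}
 \varphi(z;\tau)=\sum_{j\geq1}\sum_{\mu\geq0}\frac{\Theta^\mu\xi_j(\tau)}{4^\mu\,\mu!\,(j)_\mu}\,(2\pi iz)^{j-w+2\mu}.
\end{equation}

Let $S_j$ be the space of cusp forms modulo $\ell$ of weight $j$ and level $N$, and let $U$ send $\sum a(n)q^n$ to $\sum a(\ell n)q^n$. The \emph{non-ordinary forms} and the \emph{forms with a companion} are
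\begin{align*}
 \cN_j&:=\{\beta\in S_j: U\beta=0\} &&(4\leq j\leq \ell-1),\\
 \cC_j&:=\{\alpha\in S_j:\Theta^{\ell+1-j}\alpha\in\Theta S_{\ell+1-j}\} &&(3\leq j\leq\ell-2).
\end{align*}
For other $j$ we take these spaces to be zero. The space $\cT:=\bigoplus_j(\cN_j\oplus\cC_j)$ is a subspace of $\bigoplus_j S_j$. It has an involution $\iota$, which sends $\cN_j$ to $\cN_{\ell+3-j}$ and $\cC_j$ to $\cC_{\ell+1-j}$, given by
\begin{equation}\label{eq:iota}
 \iota\beta=-\Theta^{\ell+1-j}\beta,\qquad \Theta(\iota\alpha)=-\Theta^{\ell+1-j}\alpha
\end{equation}
(see Lemma~\ref{lem:iota}). Its fixed space is denoted by $\cT^\iota$. Finally, for $3-w\leq j\leq\ell-1+w$ we put
\begin{equation}\label{eq:kappa}
 \kappa_j:=(-1)^{m_j}(j-w)!\,\frac{(\frac52-w)_{m_j}}{(j)_{m_j}},\qquad m_j:=\left\lfloor\frac{\ell-1+w-j}{2}\right\rfloor.
\end{equation}
In Section~\ref{sec:proof1} we prove our main result.

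\begin{theoremA}
Let $\frac{5-\ell}{2}\leq w\leq0$ and $\varphi\in J_{w,k}(N)$. The numbers $\kappa_j$ are units at $\ell$, and the tuple
\[ \Xi(\varphi):=\big(\kappa_j\xi_j \bmod \ell\big)_{3-w\leq j\leq \ell-1+w} \]
has the following properties.
\begin{itemize}
\item[(i)] If $\varphi$ has a Ramanujan congruence modulo $\ell$, then $\Xi(\varphi)\in\cT^\iota$.
\item[(ii)] If $k<\ell$ and $\Xi(\varphi)\in\cT^\iota$, then $\varphi$ has a Ramanujan congruence modulo $\ell$.
\item[(iii)] If $k\in\{\ell-2,\ell-1\}$, then every element of $\cT^\iota$ supported in the weights $j\equiv w+k\pmod 2$ with $3-w\leq j\leq\ell-1+w$ is $\Xi(\varphi)$ for some $\varphi\in J_{w,k}(N)$.
\end{itemize}
\end{theoremA}

\begin{remark}
Richter \cite{Ri}, Dewar and Richter \cite{DR}, and Raum and Richter \cite{RR} characterize congruences of Jacobi forms by the filtration of a high power of the heat operator, following Tate's theta cycle (see \cite{Jo}). Such criteria test a given form. Theorem~1 describes the whole space of forms with a congruence, in terms of a space $\cT$ which depends on neither the weight nor the index. For powers of $\eta$, multiplication by $\eta^\ell$ already links congruences to non-ordinary forms \cite{KO,Bo}. Companion forms, which were introduced by Serre and studied by Gross \cite{Gr}, do not seem to have been related to congruences of Jacobi forms before.
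\end{remark}

The two kinds of forms in $\cT$ correspond to the two ways in which a two-dimensional representation can be tame at $\ell$. This leads to our second result, proved in Section~\ref{sec:proof2}. Here $B_j$ is the $j$th Bernoulli number.

\begin{theoremB}
For a prime $\ell\geq7$, the following are equivalent.
\begin{itemize}
\item[(i)] For some $w\in\{-1,0\}$ and some $k<\ell$, there is a form $\varphi\in J_{w,k}(1)$ with $\varphi\not\equiv0\pmod\ell$ which has a Ramanujan congruence modulo $\ell$.
\item[(ii)] Either there is a continuous, odd, irreducible representation
\[ \rho\colon\Gal(\overline\Q/\Q)\to\GL_2(\overline\F_\ell) \]
which is unramified outside $\ell$ and tamely ramified at $\ell$, or $B_j\equiv B_{\ell+1-j}\equiv0\pmod\ell$ for some even $j$ with $4\leq j\leq\ell-3$.
\end{itemize}
\end{theoremB}

\begin{remark}
The second alternative in (ii) cannot occur for a regular prime. The first holds for every prime $\ell\equiv3\pmod4$ such that $\Q(\sqrt{-\ell})$ has class number greater than one, as one sees by inducing a class group character. It also holds at the non-ordinary prime $2411$ of the discriminant function $\Delta$.
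\end{remark}

We now return to partitions. Dewar \cite{De} classified the Ramanujan congruences of $c\phi_2$, and Garvan and Sellers \cite{GS} obtained congruences for arbitrarily many colors. Very recently Chen \cite{Ch} proved that the Jacobi form of \cite{JRW} has a Ramanujan congruence modulo $\ell\nmid6k$ exactly when $(\ell,k\bmod\ell)$ is one of
\begin{equation}\label{eq:chen}
 (5,1),\ (5,2),\ (7,1),\ (7,4),\ (7,5),\ (11,1),\ (11,5),\ (11,7).
\end{equation}
The pair $(7,4)$ contains the two conjectures of \cite{JRW}, which were first proved by Wang and Wang (see \cite[\S1]{Ch}).

Theorem~1 shows that five of these eight pairs belong to families in which $\ell$ is unbounded. Let $c\psi^{(t)}_{k,a}(n)$ count the pairs of total weight $n$ formed by a $(k,a)$-colored Frobenius partition and a partition in $t$ colors (see Section~\ref{sec:comb}). We consider the congruence
\begin{equation}\label{eq:cong}
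 c\psi^{(t)}_{k,a}(n)\equiv0\pmod\ell\quad\text{whenever}\quad 24kn\equiv12a^2-k(2k-t)\pmod\ell.
\end{equation}

\begin{corollary}
Let $\ell-4\leq k\leq\ell-1$, and let $t$ be even with $0\leq t\leq\ell-5$. Then \eqref{eq:cong} holds for every $a$ if and only if one of the following is true:
\begin{itemize}
\item[(i)] $t=\ell-5$ and $k\leq\ell-3$;
\item[(ii)] $2k-t=\ell+1$ and $\leg{3k}{\ell}=-1$;
\item[(iii)] $2k-t=\ell+3$ and $\leg{k}{\ell}=-1$.
\end{itemize}
\end{corollary}

Case (i) gives two congruences for every prime $\ell\geq5$. For $\ell=5$ they are those of Ramanujan and Andrews. Case (ii) contains $(7,4)$, and case (iii) contains $(7,5)$ and $(11,7)$. The corollary is proved in Section~\ref{sec:special}.

Our last result concerns congruences which hold for particular values of $a$. Chen \cite[(4.5), (4.6), (4.11)]{Ch} found three of these by computation and left them unproved.

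\begin{theoremC}
Let $\ell\equiv5\pmod8$, $k=4(\ell+1)$, and $a\in\{\frac k8,\frac{3k}8\}$. Then \eqref{eq:cong} holds for every $t\geq0$ with $t\equiv-13\pmod\ell$. In particular, for all $n\geq0$,
\[ c\psi_{56,7}(13n+2)\equiv c\psi_{56,21}(13n+12)\equiv0\pmod{13}. \]
Moreover, $c\psi_{24,3}(5n+3)\equiv c\psi_{24,3}(5n+4)\equiv0\pmod5$.
\end{theoremC}

Thus the restriction to the primes $5$, $7$, and $11$ fails for individual companion series, even when $\ell\nmid 6k$. The proof is in Section~\ref{sec:proof3}. We do not classify the congruences of an individual series $c\psi_{k,a}$. For composite $k$ that problem remains open.

\section{Combinatorics}\label{sec:comb}

We use the definition of \cite{JRW}, except that we allow the empty array and negative $a$.

\begin{definition}
Let $a\in\frac k2+\Z$. A \emph{$(k,a)$-colored Frobenius partition} has two rows, each a finite subset of the disjoint union of $k$ copies of $\Z_{\geq0}$. The length of the first row minus the length of the second is $a-\frac k2$. The \emph{weight} is the length of the first row plus the sum of all entries. The number of such arrays of weight $n$ is $c\psi_{k,a}(n)$.
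\end{definition}

Thus $c\psi_{k,k/2}=c\phi_k$ and $c\phi_1=p$. Choosing the entries one at a time gives
\begin{equation}\label{eq:Fk}
 F_k(z;\tau):=\sum_{a,n}c\psi_{k,a}(n)q^n\zeta^a=\zeta^{k/2}\prod_{n\geq1}(1+\zeta q^n)^k(1+\zeta^{-1}q^{n-1})^k,
\end{equation}
which is \cite[Theorem~1]{JRW}. We normalize the eta and theta functions by
\[ \eta(\tau):=q^{\frac1{24}}\prod_{n\geq1}(1-q^n),\qquad
\vartheta(z;\tau):=q^{\frac18}\zeta^{\frac12}\prod_{n\geq1}(1-q^n)(1-\zeta q^n)(1-\zeta^{-1}q^{n-1}). \]
Adjoining a partition in $t$ colors divides \eqref{eq:Fk} by $\prod(1-q^n)^t$. Hence
\begin{equation}\label{eq:phikt}
 \varphi_{k,t}:=\eta^{2k-t}\left(\frac{\vartheta}{\eta^3}\right)^k=\sum_{a,n}(-1)^{a-\frac k2}c\psi^{(t)}_{k,a}(n)\,q^{n+\frac{2k-t}{24}}\zeta^a.
\end{equation}
It follows that $\varphi_{k,t}$ has a Ramanujan congruence modulo $\ell$ exactly when \eqref{eq:cong} holds for every $a$.

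\section{Background on Jacobi forms and modular forms modulo $\ell$}\label{sec:background}

We fix a prime of $\overline\Q$ above $\ell$, and we understand integrality and congruences at this prime. The coefficient of $q^n$ in a series $f$ is written $f(n)$. Since $\ell\nmid2N$, all exponents of $q$ and $\zeta$ can be reduced modulo $\ell$.

\subsection{Jacobi forms}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, put
\[ (\varphi|\gamma)(z;\tau):=(c\tau+d)^{-w}e^{-\frac{\pi ikcz^2}{c\tau+d}}\,\varphi\!\left(\frac z{c\tau+d};\frac{a\tau+b}{c\tau+d}\right). \]
A holomorphic function $\varphi$ belongs to $J_{w,k}(N)$ if the following hold.
\begin{itemize}
\item[(i)] We have $\varphi|\gamma=\varphi$ for $\gamma\in\Gamma(N)$.
\item[(ii)] For $\lambda,\mu\in\Z$ we have $\varphi(z+\lambda\tau+\mu;\tau)=(-1)^{k(\lambda+\mu)}q^{-k\lambda^2/2}\zeta^{-k\lambda}\varphi(z;\tau)$.
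\item[(iii)] For each $\gamma\in\SL_2(\Z)$, the function $\varphi|\gamma$ is a series in the monomials $q^n\zeta^r$ with $0<n\in\frac1N\Z$ and $r\in\frac k2+\Z$. The coefficients $c(n,r)$ of $\varphi$ are algebraic and $\ell$-integral.
\end{itemize}
Condition (ii) gives
\begin{equation}\label{eq:ell}
 c\big(n+r\lambda+\tfrac{k\lambda^2}2,\,r+k\lambda\big)=(-1)^{k\lambda}c(n,r),
\end{equation}
so only finitely many $r$ occur for each $n$. The function $\vartheta/\eta^3=2\pi iz+O(z^3)$ satisfies (i) and (ii) with $w=-1$ and $k=N=1$. Therefore $\varphi_{k,t}\in J_{-t/2,k}(12)$ when $t$ is even and $0\leq t<2k$.

\begin{lemma}\label{lem:zeros}
Let $k<\ell$, and let $\psi=\sum_{n>0}\sum_r c(n,r)q^n\zeta^r$ be a series over $\overline\F_\ell$ which satisfies \eqref{eq:ell}. If $\sum_rc(n,r)r^\nu=0$ for all $n$ and all $0\leq\nu\leq k$, then $\psi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the series $\zeta^{k/2}\psi$ is a theta function of degree $k$ on the Tate curve over $\overline\F_\ell((q^{1/N}))$. If it is nonzero, then by its Newton polygon it has exactly $k$ zeros in $|q|<|\zeta|\leq1$. Since $k<\ell$, the hypothesis says that it vanishes to order at least $k+1$ at $\zeta=1$.
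\end{proof}

\subsection{Development coefficients}
Write $x:=2\pi iz$ and $\varphi=\sum_\nu\chi_\nu(\tau)x^\nu$, so that
\begin{equation}\label{eq:moments}
 \nu!\,\chi_\nu(n)=\sum_rc(n,r)r^\nu.
\end{equation}
If a power series in $x$ satisfies condition (i) and begins with $f x^{j-w}$, then $f$ is modular of weight $j$. Conversely, for $f$ of weight $j\geq1$, the Kuznetsov--Cohen series
\[ \sum_{\mu\geq0}\frac{\Theta^\mu f}{4^\mu\,\mu!\,(j)_\mu}\,x^{j-w+2\mu} \]
satisfies (i), and its formation commutes with the action of $\SL_2(\Z)$ (see \cite[\S3]{EZ}). We subtract such series from $\varphi$ one after another. By (iii), each leading coefficient is a cusp form, so it vanishes if its weight is not positive. This gives \eqref{eq:dev}, and in particular $\chi_0=0$.

In the terms of \eqref{eq:dev} with $j-w+2\mu\leq\ell-1$ we have $\mu<\ell$ and $j+\mu-1<\ell$, so the denominators are prime to $\ell$. By \eqref{eq:moments} and induction, $\xi_j$ is $\ell$-integral for $j\leq\ell-1+w$.

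\subsection{The theta operator}
We take $S_j$ to be the space of Katz cusp forms of weight $j$ on $\Gamma(N)$ over $\overline\F_\ell$, identified with their $q$-expansions. It is zero for $j\leq0$. For $j\geq2$ it consists of the reductions of cusp forms in characteristic zero. By Katz \cite{Ka},
\[ S_j\subseteq S_{j+\ell-1},\qquad\Theta S_j\subseteq S_{j+\ell+1}, \]
and if $\ell\nmid j$, $f\in S_j$, and $\Theta f\in S_{j+2}$, then $f\in S_{j-(\ell-1)}$. The same facts hold for forms which are not cuspidal. Note also that $\Theta^\ell=\Theta$ and $U\Theta=0$, and that $Uf=0$ if and only if $\Theta^{\ell-1}f=f$. We need the following standard consequences.

\begin{lemma}\label{lem:theta}
Let $f\in S_j$.
\begin{itemize}
\item[(a)] Suppose that $b\geq0$ and that $\ell$ divides none of $j,j+1,\dots,j+b-1$. If $\Theta^bf\in S_{j+b(\ell+1)-(\ell-1)}$, then $f\in S_{j-(\ell-1)}$.
\item[(b)] If $1\leq j\leq\ell-1$ and $\Theta f\in S_{j+2}$, then $f=0$.
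\item[(c)] If $2\leq j\leq\ell-1$, then $\Theta^{\ell+1-j}f\in S_{2\ell+2-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Katz's result to $\Theta^{b-1}f,\dots,\Theta f,f$ in turn. Part (b) is the case $b=1$. For (c), lift $f$ to characteristic zero. The series
\[ \sum_{i=0}^b\binom bi(j+i)_{b-i}\Big(-\frac{E_2}{12}\Big)^{b-i}\Big(q\frac d{dq}\Big)^if \]
is a cusp form of weight $j+2b$ (see \cite[\S5.2]{Za}). If $b=\ell+1-j$, then each term with $i<b$ contains the factor $j+b-1=\ell$.
\end{proof}

\begin{lemma}\label{lem:iota}
We have $\cN_j\cap\cC_j=0$, and \eqref{eq:iota} defines an involution of $\cT$ with $\iota\cN_j=\cN_{\ell+3-j}$ and $\iota\cC_j=\cC_{\ell+1-j}$.
\end{lemma}

\begin{proof}
Let $\beta\in\cN_j$ and $R:=\Theta^{\ell+1-j}\beta\in S_{2\ell+2-j}$. Then $\Theta^{j-2}R=\beta\in S_j$. We apply Lemma~\ref{lem:theta}(a) to $R$ with $b=j-2$. This is allowed because $\ell$ divides none of $2\ell+2-j,\dots,2\ell-1$. It gives $R\in S_{\ell+3-j}$. Thus $\iota\beta=-R\in\cN_{\ell+3-j}$ and $\iota^2\beta=\Theta^{\ell-1}\beta=\beta$.

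For $\alpha\in\cC_j$, the form $\iota\alpha\in S_{\ell+1-j}$ is unique by Lemma~\ref{lem:theta}(b). It satisfies $\Theta^j\iota\alpha=-\Theta^\ell\alpha=-\Theta\alpha$, so $\iota\alpha\in\cC_{\ell+1-j}$ and $\iota^2\alpha=\alpha$.

Finally, let $f\in\cN_j\cap\cC_j$. Then $\Theta^{\ell+1-j}f=\Theta g$ with $g\in S_{\ell+1-j}$, and this series lies in $S_{\ell+3-j}$. Lemma~\ref{lem:theta}(b) gives $g=0$, and so $f=\Theta^{\ell-1}f=0$.
\end{proof}

\section{Proof of Theorem~1}\label{sec:proof1}

\subsection{Preliminary results}
We first turn a Ramanujan congruence into a linear relation among twists of cusp forms of different weights. We then find all such relations.

\begin{lemma}\label{lem:sum}
Under the hypotheses of Theorem~1, each $\kappa_j$ is a unit at $\ell$. If $s\in\F_\ell$ and $2kn\equiv s^2\pmod\ell$, then in $\overline\F_\ell$ we have
\[ \sum_{r\equiv s\ (\ell)}c(n,r)=
\begin{cases}
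\displaystyle-\sum_{j=3-w}^{\ell-1+w}s^{w-j}\kappa_j\xi_j(n)&\text{if }s\neq0,\\[3ex]
\xi_{\ell-1+w}(n)&\text{if }s=0.
\end{cases} \]
\end{lemma}

\begin{proof}
If $s=0$, the sum is $\sum_rc(n,r)(1-r^{\ell-1})=\chi_0(n)+\chi_{\ell-1}(n)$. Here $\chi_0=0$, and the terms of \eqref{eq:dev} with $\mu>0$ vanish because $2kn\equiv0$. This leaves $\xi_{\ell-1+w}(n)$.

If $s\neq0$, the indicator function of $r\equiv s$ is $-\sum_{\nu=1}^{\ell-1}(r/s)^\nu$. The operator $\Theta$ multiplies the coefficient of $q^n$ by $s^2$. Hence \eqref{eq:moments} and \eqref{eq:dev} show that the sum equals
\[ -\sum_{j=1}^{\ell-1+w}s^{w-j}K_j\,\xi_j(n),\qquad\text{where}\quad K_j:=\sum_{\mu=0}^{m_j}\frac{(j-w+2\mu)!}{4^\mu\,\mu!\,(j)_\mu}. \]
Here $m_j$ is given by the formula in \eqref{eq:kappa} for every $j$. With $\nu:=j-w$ and $m:=m_j$, we have
\[ K_j=\nu!\sum_{\mu=0}^m\frac{(\frac{\nu+1}2)_\mu(\frac{\nu+2}2)_\mu}{\mu!\,(j)_\mu}. \]
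Since $\nu+2m$ is $\ell-1$ or $\ell-2$, one of $\frac{\nu+1}2$ and $\frac{\nu+2}2$ is congruent to $-m$. The other is then congruent to $b:=\nu+\frac32+m$. The Chu--Vandermonde identity gives
\[ K_j\equiv\nu!\,\frac{(j-b)_m}{(j)_m}=(-1)^m\nu!\,\frac{(\frac52-w)_m}{(j)_m}\pmod\ell. \]

It remains to decide when this vanishes. Up to a power of $2$, the product $(\frac52-w)_m$ is that of the odd integers $2i+3-2w$ with $1\leq i\leq m$. These are positive and less than $3\ell$. Because $\frac{\ell-3}2+w\geq1$, one of them equals $\ell$ exactly when $m\geq\frac{\ell-3}2+w$, that is, when $j\leq2-w$. So $K_j\equiv0$ for $j\leq2-w$, while $K_j\equiv\kappa_j\not\equiv0$ for $j\geq3-w$.
\end{proof}

\begin{proposition}\label{prop:rel}
Let $f=(f_j)_{3\leq j\leq\ell-1}$ with $f_j\in S_j$. Then $f\in\cT^\iota$ if and only if
\begin{equation}\label{eq:rel}
 \sum_js^{-j}f_j(n)=0\qquad\text{whenever $s\in\F_\ell^\times$ and $2kn\equiv s^2\pmod\ell$.}
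\end{equation}
\end{proposition}

\begin{proof}
Let $g$ lie in $\cN_j$ or $\cC_j$, and let $j^*$ be the weight of $\iota g$. By \eqref{eq:iota} and Fermat's little theorem,
\[ s^{-j^*}(\iota g)(n)=-s^{-j}g(n) \]
for $s$ and $n$ as in \eqref{eq:rel}. Thus $\iota$ changes the sign of the sum in \eqref{eq:rel}, and the sum vanishes on $\cT^\iota$.

Conversely, assume \eqref{eq:rel}. Replacing $s$ by $-s$ separates the even weights from the odd weights. We may therefore suppose that all indices below have the parity of a fixed $J\in\{\ell,\ell+1\}$. Put $e_j:=\frac{J-j}2$, which is at least $1$ for $j\leq\ell-1$. The coefficient of $q^n$ in $\sum_j\Theta^{e_j}f_j$ vanishes unless $2kn$ is a quadratic nonresidue. Hence
\[ \big(1+\Theta^{\frac{\ell-1}2}\big)\sum_j\Theta^{e_j}f_j=0. \]
For $2\leq i\leq\ell-2$, set $R_i:=\Theta^if_{\ell+1-i}$. This lies in $S_{i+\ell+1}$ by Lemma~\ref{lem:theta}(c). Also set $f_2=R_{\ell-1}=0$. Since $e_{\ell+1-i}+\frac{\ell-1}2=i+e_i-1$, the relation becomes
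\begin{equation}\label{eq:rel2}
 \sum_{i=2}^{\ell-1}\Theta^{e_i-1}(\Theta f_i+R_i)=0.
\end{equation}
The term with index $i$ lies in $S_{W_i}$, where $W_i:=i+e_i(\ell+1)$. Note that $W_{i+2}=W_i-(\ell-1)$.

We remove the terms of \eqref{eq:rel2} one at a time. Starting from $\beta_2=\beta_3=0$, define
\begin{equation}\label{eq:rec}
 \alpha_i:=f_i-\beta_i\quad(i\leq\ell-1),\qquad\beta_{i+2}:=-(\Theta\alpha_i+R_i)\quad(i\leq\ell-2).
\end{equation}
By \eqref{eq:rel2} and induction, for $2\leq i\leq\ell-2$ we have
\begin{equation}\label{eq:tail}
 \Theta^{e_i-1}\beta_{i+2}=\sum_{h>i}\Theta^{e_h-1}(\Theta f_h+R_h)\in S_{W_i-(\ell-1)}.
\end{equation}
We claim that $\beta_i\in S_i$ for all $i$. If this holds for $i$, then $\beta_{i+2}\in S_{i+\ell+1}$ by \eqref{eq:rec}. We have $i+e_i-1\leq\ell-2$, so $\ell$ divides none of $i+1,\dots,i+e_i-1$. Lemma~\ref{lem:theta}(a) with $b=e_i-1$, applied to \eqref{eq:tail}, gives $\beta_{i+2}\in S_{i+2}$. This proves the claim.

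Each $\beta_i$ is in the image of $\Theta$, so $\beta_i\in\cN_i$ for $i\leq\ell-1$. If $J$ is odd, the last case of \eqref{eq:tail} says that $\beta_\ell=0$. If $J$ is even, it says that $\Theta\beta_{\ell-1}=\Theta f_{\ell-1}$, and then $\alpha_{\ell-1}=0$ by Lemma~\ref{lem:theta}(b).

It remains to separate the $\alpha_i$ from the $\beta_i$. Let $2\leq i\leq\ell-2$ and $j:=\ell+1-i$. By \eqref{eq:rec},
\[ \gamma_i:=\Theta^i\alpha_j+\Theta\alpha_i=-\big(\Theta^i\beta_j+\beta_{i+2}\big). \]
The first expression shows that $\gamma_2=0$, and the second shows that $\gamma_{\ell-2}=0$. For $3\leq i\leq\ell-3$, the second expression and Lemma~\ref{lem:iota} give $\gamma_i\in\cN_{i+2}$. The same lemma then gives $\delta:=\Theta^{j-2}\gamma_i\in S_j$. On the other hand,
\[ \Theta\delta=\Theta^\ell\alpha_j+\Theta^j\alpha_i=\gamma_j\in S_{j+2}. \]
By Lemma~\ref{lem:theta}(b) we have $\delta=0$, and hence $\gamma_i=\Theta^{\ell-1}\gamma_i=0$.

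The vanishing of all $\gamma_i$ says that $\alpha_j\in\cC_j$, that $\iota\alpha_j=\alpha_{\ell+1-j}$, and that $\iota\beta_j=\beta_{\ell+3-j}$. Since $f_j=\alpha_j+\beta_j$, we conclude that $f\in\cT^\iota$.
\end{proof}

\subsection{Proof of Theorem~1}
If $\varphi$ has a Ramanujan congruence, then every sum in Lemma~\ref{lem:sum} vanishes. Proposition~\ref{prop:rel} gives (i).

For (ii), suppose that $\Xi(\varphi)\in\cT^\iota$. By the proposition, the sums in Lemma~\ref{lem:sum} vanish for $s\neq0$. The involution sends $\cC_{\ell-1+w}$ to weight $2-w$, where $\Xi(\varphi)$ has no component. Hence $\xi_{\ell-1+w}\in\cN_{\ell-1+w}$, and the sums also vanish for $s=0$.

Let $\psi$ be the reduction of the subseries of $\varphi$ on which $2kn-r^2\equiv0\pmod\ell$. It satisfies \eqref{eq:ell}, since the substitution there preserves $2kn-r^2$. Its moments are
\[ \sum_{\substack{s\in\F_\ell\\ s^2\equiv2kn}}s^\nu\sum_{r\equiv s\ (\ell)}c(n,r)=0. \]
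Lemma~\ref{lem:zeros} gives $\psi=0$, which is the congruence.

For (iii), normalize the Weierstrass function so that $\wp=x^{-2}+O(1)$. Then
\[ \wp=\frac1{12}+\frac\zeta{(1-\zeta)^2}+\sum_{n\geq1}\sum_{d\mid n}d\big(\zeta^d-2+\zeta^{-d}\big)q^n. \]
Each weight in (iii) can be written as $j=w+k-2i$ with $0\leq2i\leq k$. For an $\ell$-integral cusp form $g$ of weight $j$, the function
\[ g\,\wp^i\,(\vartheta/\eta^3)^k=g\,x^{j-w}+O(x^{j-w+2}) \]
belongs to $J_{w,k}(N)$ and has the parity of $k$ in $z$. Its development coefficients vanish below weight $j$, and the one of weight $j$ is $g$. Adding such functions in order of increasing $j$, we can prescribe $\xi_j$ modulo $\ell$ in all these weights. Since the $\kappa_j$ are units, (iii) follows. \qed

\section{Proof of Theorem~2}\label{sec:proof2}

In this section $N=1$, so that $S_j=0$ unless $j$ is even and $j\geq12$. We show that both conditions of Theorem~2 are equivalent to $\cT\neq0$.

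\subsection{Galois representations}
Let $I$ be an inertia group at $\ell$. Write $\omega$ for the mod $\ell$ cyclotomic character and $\omega_2$ for a fundamental character of level two. A normalized eigenform $g\in S_j$ with $j\leq\ell-1$ has an odd semisimple representation $\rho_g$, unramified outside $\ell$, in which a Frobenius element at $p\neq\ell$ has trace $g(p)$ and determinant $p^{j-1}$. We use three theorems.
\begin{itemize}
\item (Deligne, see \cite[Theorem~2.5]{Ed}.) If $g(\ell)\neq0$, then $\rho_g|_I\cong\left(\begin{smallmatrix}\omega^{j-1}&*\\0&1\end{smallmatrix}\right)$.
\item (Fontaine, see \cite[Theorem~2.6]{Ed}.) If $g(\ell)=0$, then $\rho_g$ is irreducible and $\rho_g|_I\cong\omega_2^{j-1}\oplus\omega_2^{\ell(j-1)}$.
\item (Khare \cite{Kh}.) Every odd irreducible two-dimensional mod $\ell$ representation which is unramified outside $\ell$ comes from a cuspidal eigenform of level one whose weight is the Serre weight. For $2\leq j\leq\ell-1$, the Serre weight is $j$ if the restriction to $I$ is $\omega^{j-1}\oplus1$ or $\omega_2^{j-1}\oplus\omega_2^{\ell(j-1)}$.
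\end{itemize}

Since $T_p\Theta=p\,\Theta T_p$, the spaces $\cN_j$ and $\cC_j$ are stable under the Hecke operators $T_p$ with $p\neq\ell$. As $\Theta$ is injective on $S_j$, a common eigenvector of these operators is determined up to a scalar by its eigenvalues. It is therefore also an eigenvector of $T_\ell=U$. Thus $\cT\neq0$ if and only if some $\cN_j$ or $\cC_j$ contains a normalized eigenform.

\subsection{Condition (ii)}
Let $g$ be such an eigenform. If $g\in\cN_j$, then $\rho_g$ is irreducible and tame by Fontaine's theorem.

Suppose that $g\in\cC_j$. Then $\iota g$ is a multiple of a normalized eigenform $g'$, and $\rho_{g'}\cong\rho_g\otimes\omega^{1-j}$. Lemma~\ref{lem:iota} shows that $g(\ell)$ and $g'(\ell)$ are nonzero. By Deligne's theorem for $g$ and for $g'$, the distinct characters $1$ and $\omega^{j-1}$ are both quotients of $\rho_g|_I$. Hence $\rho_g|_I$ is their direct sum, and $\rho_g$ is tame. If $\rho_g$ is irreducible, we are done. Otherwise $\rho_g\cong1\oplus\omega^{j-1}$, so $\Theta g=\Theta G_j$, where
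\[ G_j:=-\frac{B_j}{2j}+\sum_{n\geq1}\sigma_{j-1}(n)q^n. \]
Since $\Theta$ is injective in weight $j$, we get $g=G_j$ and $B_j\equiv0$. The same argument for $g'$ gives $B_{\ell+1-j}\equiv0$. This proves (ii).

Conversely, assume (ii). In the Bernoulli case, $G_j$ and $G_{\ell+1-j}$ are cusp forms modulo $\ell$. The congruence $n^{\ell+1-j}\sigma_{j-1}(n)\equiv n\sigma_{\ell-j}(n)$ then shows that $G_j\in\cC_j$.

In the other case, twist $\rho$ by a power of $\omega$ so that $\rho|_I$ is $\omega_2^{j-1}\oplus\omega_2^{\ell(j-1)}$ or $\omega^{j-1}\oplus1$, with $2\leq j\leq\ell$. As $\det\rho=\omega^{j-1}$ is odd, $j$ is even, and so $j\leq\ell-1$. By Khare's theorem, $\rho\cong\rho_g$ with $g\in S_j$. For the first shape, Deligne's theorem forces $g(\ell)=0$, so $g\in\cN_j$. For the second, Khare's theorem applied to $\rho\otimes\omega^{1-j}$ gives an eigenform $g'\in S_{\ell+1-j}$ with $g'(n)=n^{1-j}g(n)$ for $\ell\nmid n$. Hence $g\in\cC_j$. In all cases $\cT\neq0$.

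\subsection{Condition (i)}
Let $\varphi$ be as in (i). By Lemma~\ref{lem:zeros}, some $\chi_\nu$ with $\nu\leq k$ is nonzero modulo $\ell$. Hence so is some $\xi_j$ with $j\leq\ell-1+w$. Since $j\geq12>3-w$, we have $\Xi(\varphi)\neq0$. Theorem~1(i) gives $\cT\neq0$.

Conversely, let $g$ be a normalized eigenform in $\cN_j$ or $\cC_j$, and take $w=-1$ and $k=\ell-2$. The weights of $g$ and $\iota g$ are even and at least $12$, and their sum is at most $\ell+3$. So both are allowed in Theorem~1(iii). If $g+\iota g\neq0$, then parts (iii) and (ii) of that theorem produce the required form.

It remains to rule out $\iota g=-g$. In that case $j$ is $\frac{\ell+1}2$ or $\frac{\ell+3}2$, and $\Theta^{(\ell+1)/2}g=\Theta g$. Since $2k\equiv-4$, this means that $g(n)=0$ whenever $\leg{-n}\ell=-1$. From $g(1)=1$ we obtain $\ell\equiv1\pmod4$. As $j$ is even, it follows that $j=\frac{\ell+3}2$ and $g\in\cN_j$.

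Thus $\rho_g$ is irreducible and is isomorphic to its twist by $\leg\cdot\ell$. It is therefore induced from a character $\psi$ of $K=\Q(\sqrt\ell)$, of order prime to $\ell$ and unramified at the finite primes other than $(\sqrt\ell)$. On the local units at this prime, $\psi$ factors through $\F_\ell^\times$, where the nontrivial automorphism $\sigma$ of $K$ acts trivially. So $\psi/\psi^\sigma$ is unramified at every finite prime. Because $\rho_g$ is odd, $\psi/\psi^\sigma$ is ramified at infinity. But $K$ has a unit of norm $-1$, so its narrow class group equals its class group, and no such character exists. \qed

\section{Special cases}\label{sec:special}

Let $t$ be even with $0\leq t<2k$, and put $w:=-\frac t2$ and $j_0:=k+w$. By \eqref{eq:phikt}, each development coefficient $\xi_j$ of $\varphi_{k,t}$ has the multiplier of $\eta^{2j_0}$ and vanishes to order at least $j_0/12$. Hence $\xi_j/\eta^{2j_0}$ is a holomorphic form of level one and weight $j-j_0$. In particular,
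\begin{equation}\label{eq:first}
 \xi_{j_0}=\eta^{2j_0},\qquad\xi_j=0\quad\text{for all other }j\leq j_0+3.
\end{equation}

\subsection{Proof of the Corollary}
The hypotheses give $t<2k$, $\frac{5-\ell}2\leq w\leq0$, and $\ell-1+w\leq j_0+3$. By \eqref{eq:first} and Theorem~1, the congruence holds if and only if $j_0\leq2-w$ or $\eta^{2j_0}\in\cT^\iota$. The inequality says that $k\leq t+2$, which is case (i).

A nonzero element $f$ of $\cT^\iota$ which lies in a single weight belongs to $\cC_{(\ell+1)/2}$ or to $\cN_{(\ell+3)/2}$. In weight $\frac{\ell+1}2$, the condition $f\in\cT^\iota$ reads $\Theta^{(\ell+1)/2}f=-\Theta f$. By Euler's identity,
\[ \eta^{\ell+1}\equiv\eta(\ell\tau)\sum_{m\geq1}\leg{12}mq^{m^2/24}. \]
The operator $\Theta$ multiplies the $m$th term by $km^2/12$. So the condition holds exactly when $\leg{3k}\ell=-1$, which is case (ii).

In weight $\frac{\ell+3}2$, the condition reads $\Theta^{(\ell-1)/2}f=-f$. By Jacobi's identity,
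\[ \eta^{\ell+3}\equiv\eta(\ell\tau)\sum_{m\geq1}\leg{-4}mm\,q^{m^2/8}. \]
The terms with $\ell\mid m$ vanish, and $\Theta$ multiplies the others by $km^2/4$. So the condition holds exactly when $\leg k\ell=-1$, which is case (iii). \qed

\subsection{The case of $p(n)$ modulo $11$}
Ramanujan's third congruence illustrates the pairing of two different weights. Take $\varphi_{1,0}=\vartheta/\eta$ and $\ell=11$. The coefficient of $q^{1/12}$ is $2\sinh(x/2)$. Comparing it with \eqref{eq:dev} gives
\[ \xi_1=\eta^2,\quad\xi_3=0,\quad\xi_5\equiv4\eta^2E_4,\quad\xi_7\equiv6\eta^2E_6,\quad\xi_9\equiv10\eta^2E_4^2. \]
We also have $\kappa_5\equiv2$ and $\kappa_9\equiv1$. The operator $T_{11}$ sends $\xi_5$, $\xi_7$, and $\xi_9$ to forms with the multiplier of $\eta^{22}$ and weight less than $11$, so it kills them. The involution preserves the multiplier, and the spaces involved are one-dimensional. Since $\Theta q^{1/12}\equiv2q^{1/12}$, leading coefficients give
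\[ \iota(\kappa_5\xi_5)=-2^7\cdot8\,\eta^2E_4^2=\kappa_9\xi_9,\qquad\iota\xi_7=-2^5\xi_7=\xi_7. \]
Theorem~1(ii) now yields $p(11n+6)\equiv0\pmod{11}$.

\section{Proof of Theorem~3}\label{sec:proof3}

For $a\in\frac k2+\Z$, put
\[ h_{k,a}:=q^{\frac k{12}-\frac{a^2}{2k}}\sum_{n\geq0}c\psi_{k,a}(n)q^n. \]
These are the coefficients in the theta decomposition of $q^{k/12}F_k$, and they depend only on $\pm a$ modulo $k$. The congruence \eqref{eq:cong} says that $U(\eta^{-t}h_{k,a})\equiv0$. We will often use the rule $U(fg^\ell)\equiv g\,Uf$ for series over $\F_\ell$.

Write $h_r:=h_{4,r}$, and let
\[ \theta_2:=\sum_{n\in\Z}q^{\frac12(n+\frac12)^2},\qquad\theta_3:=\sum_{n\in\Z}q^{\frac{n^2}2},\qquad\theta_4:=\sum_{n\in\Z}(-1)^nq^{\frac{n^2}2}. \]
By \eqref{eq:Fk} and the Jacobi triple product, the series $\eta^4h_r$ are the theta series of the cosets of the root lattice $A_3\cong D_3$ in its dual. Thus
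\begin{equation}\label{eq:h4}
 h_2=\frac{\theta_3^3+\theta_4^3}{2\eta^4},\qquad h_0=\frac{\theta_3^3-\theta_4^3}{2\eta^4},\qquad h_1=h_3=\frac{\theta_2^3}{2\eta^4}.
\end{equation}

\begin{lemma}\label{lem:eigen}
If $\ell\equiv5\pmod8$, then there is $\lambda\in\F_\ell$ such that
\[ U(\eta^{13}h_{r+2})\equiv(-1)^{r+1}\lambda\,\eta^{13}h_r\pmod\ell\qquad\text{for all }r\in\Z. \]
\end{lemma}

\begin{proof}
Let $g:=\eta(\tau)^6\eta(2\tau)^6=\sum_{n\equiv3\,(4)}b(n)q^{n/4}$. We first show that $Ug\equiv\lambda g$ for some $\lambda$. The form $g^4=\Delta(\tau)\Delta(2\tau)$ has weight $24$ on $\Gamma_0(2)$. It has a triple zero at each of the two cusps and no other zeros. Put $f:=g^{3\ell+1}$, which is a power of $g^4$. Then $Uf\equiv T_\ell f$ is a form modulo $\ell$ of weight $18\ell+6$ on $\Gamma_0(2)$, and
\[ (Uf)^\ell\equiv f-\Theta^{\ell-1}f. \]

The right side has weight at most $\ell^2+18\ell+5$. The Hasse invariant has simple zeros, so the least weight of an $\ell$th power is $\ell$ times the least weight of the form itself. Hence the least weight of $Uf$ is at most $\ell+19$. It is also congruent to $24$ modulo $\ell-1$, so $Uf$ is a form of weight $24$. The displayed identity also shows that the order of $Uf$ at each cusp is at least $3(3\ell+1)/(4\ell)>2$, and hence at least $3$. Therefore $Uf\equiv\lambda g^4$ for some $\lambda$. As $Uf\equiv g^3Ug$, we obtain $b(\ell n)\equiv\lambda b(n)$ for all $n$.

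Now $\theta_2=2\eta(2\tau)^2/\eta(\tau)$ and $\theta_4=\eta(\tau/2)^2/\eta(\tau)$. By \eqref{eq:h4}, this gives $\eta^{13}h_1=4g(\tau)$ and $\eta^{13}(h_2-h_0)=g(\tau/2)$. Sorting the exponents modulo $1$, we find that
\[ \eta^{13}h_2=\sum_{n\equiv3\ (8)}b(n)q^{n/8},\qquad\eta^{13}h_0=-\sum_{n\equiv7\ (8)}b(n)q^{n/8}. \]
Multiplication by $\ell$ exchanges the classes $3$ and $7$ modulo $8$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Write $a=c(\ell+1)/2$ with $c\in\{1,3\}$. As in \cite{GS}, we have $F_k(z;\tau)\equiv F_4(z;\tau)F_4(\ell z;\ell\tau)\pmod\ell$. If $r+\ell s=a$, then $r\equiv c-s+2\pmod4$ and
\[ \frac{r^2+\ell s^2}8-\frac{a^2}{2k}=\ell\,e(s),\qquad\text{where}\quad e(s):=\frac{(\ell+1)(c-2s)^2}{32}. \]
Taking the coefficient of $\zeta^a$ therefore gives
\begin{equation}\label{eq:split}
 h_{k,a}\equiv\sum_{s\in\Z}h_{c-s+2}\,\big(h_s\,q^{e(s)}\big)^\ell\pmod\ell.
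\end{equation}
By Lemma~\ref{lem:eigen},
\[ U(\eta^{13}h_{k,a})\equiv\lambda\,\eta^{13}\sum_{s\in\Z}(-1)^sh_{c-s}h_s\,q^{e(s)}. \]
Since $c$ is odd and $e(c-s)=e(s)$, the terms for $s$ and $c-s$ cancel. If $t\equiv-13\pmod\ell$, then $\eta^{-t}$ is $\eta^{13}$ times an $\ell$th power, so \eqref{eq:cong} follows. For $\ell=13$ and $t=0$, the condition in \eqref{eq:cong} is $n\equiv2$ when $a=7$ and $n\equiv12$ when $a=21$.

For the last assertion, take $\ell=5$ and $c=1$. Pairing $s$ with $1-s$ in \eqref{eq:split} writes $h_{24,3}$ as a combination of
\[ X:=h_1h_0^5+h_2h_1^5\qquad\text{and}\qquad Y:=h_1h_2^5+h_0h_1^5 \]
whose coefficients are fifth powers. Put $A:=\theta_3(2\tau)$ and $B:=\theta_2(2\tau)$. We use the classical identities
\begin{gather*}
 \theta_3^2=A^2+B^2,\qquad\theta_4^2=A^2-B^2,\qquad\theta_2^2=2AB,\\
 \theta_2\theta_3\theta_4=2\eta^3,\qquad\theta_2^8-\theta_2^4\theta_3^4+\theta_3^8=E_4\equiv1\pmod5.
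\end{gather*}
Together with \eqref{eq:h4}, they give
\[ X+Y\equiv\frac{\theta_2^3\theta_3^3(\theta_2^{12}+\theta_3^{12})}{2\eta^{24}}
\equiv\frac{4\,\theta_4^2(\theta_2^4+\theta_3^4)}{(\eta^3\theta_4)^5}
\equiv\frac{4\,(A\cdot A^5-B\cdot B^5)}{(\eta^3\theta_4)^5}\pmod5. \]

The exponents of $A$ and $B$ are squares. So every exponent which occurs in $X+Y$ modulo $5$ is congruent to $0$, $1$, or $4$. The exponents of $X$ lie in $\frac78+\Z$ and those of $Y$ lie in $\frac38+\Z$. Hence the same restriction holds for $X$ and $Y$ separately, and therefore for $h_{24,3}$. The number $c\psi_{24,3}(n)$ is the coefficient of $h_{24,3}$ at the exponent $n+\frac{29}{16}\equiv n+4\pmod5$. It is thus divisible by $5$ when $n\equiv3,4\pmod5$.
\end{proof}

\end{document}
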